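\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,enumitem}
\usepackage[a4paper,centering,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rec}[thm]{Recollection}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Gpd}{\mathrm{Gpd}_\infty}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Disks}{\mathrm{Disks}}
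\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\FactC}{\mathrm{Fact}^{\mathrm{cstr}}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\cone}{\mathsf{C}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Gluing constructible factorization algebras by monadicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karlsson, Scheimbauer and Walde proved that constructible factorization algebras on a smooth conical manifold with enough good disks form a sheaf of symmetric monoidal $\infty$-categories.

We give a short proof. Constructible factorization algebras are monadic over local systems on the strata, the free algebra functor commutes with restriction to opens, and local systems glue. The argument needs neither good disks nor a smooth structure, and it also applies to hypercovers.
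\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Factorization algebras originate in the work of Beilinson and Drinfeld \cite{BD}; the versions that live on manifolds are due to Lurie \cite{HA} and to Costello and Gwilliam \cite{CG}. Roughly speaking, a factorization algebra $A$ on a space $X$ consists of objects $A(U)$ of a symmetric monoidal $\infty$-category, one for each open $U$, and of coherently associative products
\[
A(U_1)\otimes\dots\otimes A(U_k)\longrightarrow A(V)
\]
for pairwise disjoint opens $U_1,\dots,U_k\subseteq V$. One asks that disjoint unions go to tensor products and that $A$ satisfies descent for Weiss covers. On a stratified space, $A$ is called constructible if it inverts the inclusions between disks of the same shape.

The subject of this article is the gluing theorem for the $\infty$-categories $\FactC(X)$ of constructible factorization algebras. It is the main result of Karlsson, Scheimbauer and Walde \cite[Theorem A]{KSW}, who prove it for smooth conical manifolds with ``enough good disks'', meaning that there is a basis of finite disjoint unions of disks which is closed under intersections and disjoint unions. We give a new proof, which does not use these hypotheses.

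\begin{thmx}[Theorem \ref{thm:gluing}]\label{thmx:gluing}
Let $X$ be a smooth or topological conical manifold and $\{U_i\}_{i\in S}$ any open cover. Then restriction is an equivalence of $\infty$-categories
\[
\FactC(X)\xrightarrow{\ \simeq\ }\lim_{\emptyset\neq I\subseteq S\text{ finite}}\FactC\Big(\bigcap_{i\in I}U_i\Big).
\]
The corresponding statement for hypercovers holds as well.
\end{thmx}

The symmetric monoidal form \cite[Theorem B]{KSW} follows as it does in that paper.

\begin{thmx}[Corollary \ref{cor:monoidal}]
The assignment $I_+\mapsto\FactC(X^{\amalg I})$ defines a symmetric monoidal structure on $\FactC(X)$. With these structures, $\FactC(-)$ is a sheaf of symmetric monoidal $\infty$-categories.
\end{thmx}

The same method shows that constructible factorization algebras extend uniquely from disks on every conical manifold (Corollary \ref{cor:disks}). Whether this holds without good disks was left open in \cite[\S5.3]{KSW}.

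\begin{rem}
For locally constant factorization algebras on ordinary manifolds, gluing is due to Matsuoka \cite{Mat}, and Arakawa \cite{Ara} gave a second proof. Carmona and \v{S}vraka \cite{CS} gave a more streamlined proof than that of \cite{KSW}, including hyperdescent. They treat manifolds with corners and note that their argument applies more generally. They establish that good disks exist, localize the operad of disks, and then use an extension of the disintegration of $\infty$-operads of Lurie and Harpaz.
\end{rem}

\subsection{Outline of the proof}

In \cite{KSW} the glued algebra is built by extending it to larger and larger families of opens. This takes a colimit computation in dendroidal sets, extension theorems for disjoint unions and for factorizing bases, a localization theorem for posets of disks, and a proof that constructibility is local. We use none of these results, and no topological operad of disks appears.

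Instead we forget the products. What remains of a constructible factorization algebra is a local system on each stratum, and we study the forgetful functor
\[
G_X\colon\FactC(X)\longrightarrow\Loc(X).
\]

\emph{Step 1:} The finite sets of disjoint disks in an open $U$ form a poset $\K(U)$, whose classifying space is the space of configurations of points in the strata of $U$. As a functor of $U$, this space is a constructible Weiss cosheaf (Section \ref{sec:conf}).

\emph{Step 2:} The free \emph{pre}factorization algebra on a local system sends $U$ to the colimit of a local system on $\K(U)$. By Step 1 it is already a constructible factorization algebra. So $G_X$ has a left adjoint, which commutes with restriction to opens (Section \ref{sec:free}).

\emph{Step 3:} The functor $G_X$ is conservative, by induction on the dimension of the strata (Section \ref{sec:conservative}).

Since local systems glue, the Barr--Beck theorem now gives Theorem \ref{thmx:gluing}. The saving is that the axioms of a factorization algebra have to be checked only for free algebras. Every other algebra, the glued one included, is a geometric realization of free ones, and the axioms pass to geometric realizations.

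\begin{rem}
The description of free algebras by configuration spaces goes back to May \cite{May}, and is a standard tool for factorization homology \cite[\S5]{AF}. Monadicity was used by Brav and Rozenblyum \cite[\S3.2]{BR} to describe algebras over the topological operad of disks in a cone. We point out other borrowed ideas where they occur.
\end{rem}

\subsection{Conventions and notation}

\begin{itemize}
\item We use $\infty$-categories and $\infty$-operads as in \cite{HTT,HA}. Apart from the basic calculus of (co)limits, we rely only on the general results from \cite{HA} that are stated in Appendix \ref{app}.
\item Algebras take values in a fixed presentable symmetric monoidal $\infty$-category $\C$ whose tensor product preserves colimits in each variable.
\item We write $\Gpd$ for the $\infty$-category of spaces, $\Cat$ for that of large $\infty$-categories, and $|P|$ for the classifying space of a category $P$. ``Cofinal'' refers to colimits.
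\item A poset is \emph{cofiltered} if it is nonempty and any two elements have a common lower bound. Such a poset is weakly contractible.
\end{itemize}

\section{Background on constructible factorization algebras}

Our definitions of factorization algebra and of constructibility are those of \cite{KSW}.

\subsection{Covers and factorization algebras}

Let $X$ be a Hausdorff space and $\Open(X)$ its poset of opens.

\begin{defn}
A \emph{covering diagram} of $X$ is a functor $P\to\Open(X)$, $p\mapsto U_p$, on a small category, such that for each $x\in X$ the full subcategory $P_x=\{p\mid x\in U_p\}$ is weakly contractible.
\end{defn}

\begin{ex}\label{ex:covers}
An open cover $\{U_i\}_{i\in S}$ gives the covering diagram $I\mapsto\bigcap_{i\in I}U_i$, indexed by the nonempty finite subsets of $S$ under reverse inclusion. A hypercover in the sense of \cite{KSW} is a cover in which each finite intersection of members is a union of members; ordered by inclusion, it is also a covering diagram. In both cases each $P_x$ is cofiltered.
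\end{ex}

The operad $\Open(X)^\otimes$ has the opens of $X$ as colors. For $k\geq0$ it has one operation $(U_1,\dots,U_k)\to V$ if the $U_i$ are pairwise disjoint subsets of $V$, and none otherwise. Its algebras in $\C$ are the \emph{prefactorization algebras} on $X$; they form an $\infty$-category $\Alg(X)$.

\begin{defn}
\begin{itemize}
\item[]
\item A \emph{Weiss sieve} on an open $U$ is a downward closed set $\mathfrak W\subseteq\Open(U)$ such that every finite subset of $U$ lies in a member of $\mathfrak W$.
\item A functor $A$ on $\Open(X)$ is a \emph{Weiss cosheaf} if $\colim_{W\in\mathfrak W}A(W)\to A(U)$ is an equivalence for all such $U$ and $\mathfrak W$.
\item A prefactorization algebra $A$ is \emph{multiplicative} if $\bigotimes_iA(U_i)\to A(\bigcup_iU_i)$ is an equivalence for all pairwise disjoint opens $U_1,\dots,U_k$, $k\geq 0$.
\item A \emph{factorization algebra} is a multiplicative prefactorization algebra whose underlying functor is a Weiss cosheaf.
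\end{itemize}
\end{defn}

\begin{lemma}\label{lem:meets}
Let $Q$ be a poset with binary meets and $q\mapsto W_q$ a functor $Q\to\Open(U)$ preserving them. Suppose that every finite subset of $U$ lies in some $W_q$. Then $\colim_QA(W_q)\simeq A(U)$ for every Weiss cosheaf $A$.
\end{lemma}

\begin{proof}
The $W_q$ generate a Weiss sieve $\mathfrak W$. For $O\in\mathfrak W$ the poset $\{q\mid O\subseteq W_q\}$ is nonempty and closed under meets, hence cofiltered. So $Q\to\mathfrak W$ is cofinal.
\end{proof}

\subsection{Conical manifolds}\label{sec:conical}

Following \cite{KSW}, we say \emph{conical manifold} for a $C^0$ stratified space, or for a conically smooth stratified space, in the sense of \cite{AFT}. Fix either meaning, and read ``isomorphism'' accordingly. We recall the little that we need.

For a compact conical manifold $Z$, possibly empty, and $0<t\leq\infty$, put
\[
\cone_t(Z)=\{0\}\amalg_{\{0\}\times Z}\big([0,t)\times Z\big),\qquad\cone(Z)=\cone_\infty(Z).
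\]
A \emph{disk} in a conical manifold $X$ is an open $D$ that admits a \emph{chart}, that is, an isomorphism $D\cong\R^n\times\cone(Z)$. The strata of the chart are $\R^n\times\{0\}$ and the products of $\R^n\times(0,\infty)$ with the strata of $Z$. A disk is nonempty, connected and of finite dimension, and $Z$ has smaller dimension. Every conical manifold is Hausdorff and has a basis of disks.

Every point lies on $\R^n\times\{0\}$ in some chart. Indeed, for a point $(v,r,z)\in\R^n\times\cone(Z)$ with $r>0$, there is such a chart around $z\in Z$ by induction on dimension, and we multiply it by $\R^n\times(0,\infty)\cong\R^{n+1}$. In particular, strata are locally Euclidean. Write $d(x)$ for the dimension at $x$ of the stratum through $x$. In a chart, $d$ is bounded, equals $n$ on $\R^n\times\{0\}$, and is greater than $n$ elsewhere.

\begin{defn}
The \emph{core} $c(D)$ of a disk $D$ is the set on which $d|_D$ takes its minimum; in any chart it is $\R^n\times\{0\}$. An inclusion of disks $D\subseteq D'$ is \emph{central} if $c(D)\subseteq c(D')$.
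\end{defn}

An inclusion is central exactly when $d$ has the same minimum on both disks. This is the case if the two cores meet, and also if the two disks are abstractly isomorphic.

\begin{constr}\label{constr:box}
A \emph{box} of a disk $D$ is a subset which in some chart has the form
\[
E=(a_1,b_1)\times\dots\times(a_n,b_n)\times\cone_t(Z),\qquad a_i<b_i.
\]
Choose increasing diffeomorphisms $g_i\colon\R\to(a_i,b_i)$ and $h\colon[0,\infty)\to[0,t)$, with $h$ the identity near $0$. They define an isomorphism
\[
\phi\colon D\longrightarrow E,\qquad(v_1,\dots,v_n,r,z)\longmapsto(g_1(v_1),\dots,g_n(v_n),h(r),z).
\]
(In the smooth case, note that near the core $\phi$ is the product of a diffeomorphism with the identity of the cone.) So $E$ is a disk with core $E\cap c(D)$.

As $Z$ is compact, the boxes of a fixed chart contain a neighborhood basis of each point of $c(D)$. Hence \emph{every point of $X$ lies in the core of arbitrarily small disks}.
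\end{constr}

\subsection{Constructibility}

From now on $X$ is a conical manifold.

\begin{defn}
A functor on $\Open(X)$ is \emph{constructible} if it inverts every inclusion between abstractly isomorphic disks. We write $\FactC(X)\subseteq\Alg(X)$ for the full subcategory of constructible factorization algebras.
\end{defn}

The shrinking argument in the next proof is taken from \cite[\S5.1]{KSW}.

\begin{lemma}\label{lem:constructible}
For a functor $A$ from $\Open(X)$ to any $\infty$-category, the following are equivalent.
\begin{enumerate}
\item $A$ inverts all central inclusions of disks.
\item $A$ is constructible.
\item $A$ inverts $E\subseteq D$ whenever $E$ is a box of a disk $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have seen that $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3), let $D\subseteq D'$ be central and pick $x\in c(D)$. Choose a box $E'$ of $D'$ with $x\in E'\subseteq D$, and then a box $E$ of $D$ with $E\subseteq E'$. In
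\[
A(E)\to A(E')\to A(D)\to A(D')
\]
both composites of two consecutive maps are equivalences. By the two-out-of-six property, so are all three maps.
\end{proof}

\begin{lemma}\label{lem:realizations}
The $\infty$-category $\FactC(X)$ has geometric realizations, and they are computed on each open separately.
\end{lemma}

\begin{proof}
This holds for $\Alg(X)$ by Recollection \ref{rec:sifted}. Such realizations preserve constructibility, since a colimit of equivalences is an equivalence. They preserve the Weiss condition, since colimits commute with colimits. They preserve multiplicativity, since $\Delta^\op$ is sifted and so each functor $\otimes\colon\C^k\to\C$, $k\geq0$, commutes with them.
\end{proof}

\section{The tools}

\subsection{Disks and configurations}\label{sec:conf}

\begin{defn}
Let $U\subseteq X$ be open.
\begin{itemize}
\item The poset $\K(U)$ consists of the finite, possibly empty, sets $\bD$ of pairwise disjoint disks in $U$. We put $\bD\leq\bD'$ if there is a bijection $\sigma\colon\bD\to\bD'$ with central inclusions $D\subseteq\sigma(D)$. Such a $\sigma$ is unique.
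\item The subposet of singletons is $\J(U)$. It is the poset of disks in $U$ and central inclusions.
\item The space $U^\str$ is the topological coproduct $\coprod_n\{x\in U\mid d(x)=n\}$.
\item The space $\Conf(U)=\coprod_{k\geq0}\{(x_1,\dots,x_k)\in(U^\str)^k\text{ pairwise distinct}\}/\Sigma_k$ is the unordered configuration space of $U^\str$.
\end{itemize}
\end{defn}

The core of a disk in $U$ is open in $U^\str$. The points of $\Conf(U)$ are the finite subsets of $U$, and $\Conf(U)$ is open in $\Conf(X)$.

The next lemma and its proof are known. The method is that of \cite[\S5.4.5]{HA}, and for smooth conical manifolds it appears in \cite[\S5.2]{KSW}, following \cite{AFT2} and a suggestion of Steffens.

\begin{lemma}\label{lem:conf}
There are equivalences $|\K(U)|\simeq\Conf(U)$ and $|\J(U)|\simeq U^\str$, natural in $U$.
\end{lemma}

\begin{proof}
For $\bD\in\K(U)$, let $O(\bD)\subseteq\Conf(U)$ be the set of configurations that consist of exactly one point from the core of each $D\in\bD$. It is open, grows with $\bD$, and is homeomorphic to the contractible space $\prod_{D\in\bD}c(D)$.

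We claim that for each $T\in\Conf(U)$ the poset $\{\bD\mid T\in O(\bD)\}$ is cofiltered. Its elements are the families $\{D_x\}_{x\in T}$ of disjoint disks in $U$ with $x\in c(D_x)$. Such families exist, because $X$ is Hausdorff and each point lies in the core of arbitrarily small disks. Given two of them, choose disks $D''_x\subseteq D_x\cap D'_x$ with $x\in c(D''_x)$. The inclusions of $D''_x$ into $D_x$ and $D'_x$ are central because the cores meet, so this is a common lower bound.

Thus $O$ is a covering diagram, and the Seifert--Van Kampen theorem (Recollection \ref{rec:svk}) gives the right-hand equivalence in
\[
|\K(U)|\xleftarrow{\ \simeq\ }\colim_{\bD\in\K(U)}O(\bD)\xrightarrow{\ \simeq\ }\Conf(U).
\]
Both maps are natural in $U$ and respect the decompositions by cardinality. The second assertion is the part of cardinality one.
\end{proof}

\begin{lemma}\label{lem:cosheaf}
The functor $\Open(X)\to\Gpd$, $U\mapsto|\K(U)|$, is a constructible Weiss cosheaf.
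\end{lemma}

\begin{proof}
By Lemma \ref{lem:conf} we may work with $\Conf$. Let $\mathfrak W$ be a Weiss sieve on $U$. For each finite $T\subseteq U$ the poset $\{W\in\mathfrak W\mid T\subseteq W\}$ is nonempty and closed under intersections. So $W\mapsto\Conf(W)$ is a covering diagram of $\Conf(U)$, and Recollection \ref{rec:svk} gives the Weiss condition.

For constructibility we check condition (3) of Lemma \ref{lem:constructible}. Let $E$ be a box of $D$ and $\phi\colon D\to E$ the map of Construction \ref{constr:box}. For $s\in[0,1]$, define $\phi_s\colon D\to D$ by the same formula, with $(1-s)\,\id+sg_i$ and $(1-s)\,\id+sh$ in place of $g_i$ and $h$. These functions are strictly increasing and the last one fixes $0$, so $\phi_s$ is injective and preserves $d$. Since intervals are convex, $\phi_s(E)\subseteq E$. Hence the $\phi_s$ induce homotopies on $\Conf(D)$ and on $\Conf(E)$, which show that $\Conf(\phi)$ is a homotopy inverse of the inclusion $\Conf(E)\subseteq\Conf(D)$.
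\end{proof}

\subsection{Free algebras are factorization algebras}\label{sec:free}

\begin{defn}
Let $\Loc(X)\subseteq\Fun(\J(X),\C)$ be the full subcategory of functors that invert all arrows. By Lemma \ref{lem:constructible}, restriction to $\J(X)$ defines a functor
\[
G_X\colon\FactC(X)\longrightarrow\Loc(X).
\]
\end{defn}

The functors $G_U$ for $U\subseteq X$ form a natural transformation of functors on $\Open(X)^\op$, because they and the restriction functors are all induced by inclusions of operads. Lemma \ref{lem:conf} gives equivalences, natural in $U$,
\begin{equation}\label{eq:loc}
\Loc(U)\simeq\Fun(|\J(U)|,\C)\simeq\Fun(U^\str,\C),
\end{equation}
where $U^\str$ stands for its homotopy type.

\begin{constr}\label{constr:free}
Regard $\J(X)$ as a suboperad of $\Open(X)^\otimes$ with only unary operations. Its algebras are the functors $\J(X)\to\C$. By Recollection \ref{rec:free}, restriction has a left adjoint
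\[
F_X\colon\Fun(\J(X),\C)\longrightarrow\Alg(X).
\]
The colimit that computes $F_X(L)(U)$ is indexed by the tuples of pairwise disjoint disks in $U$, a morphism being a bijection of index sets together with central inclusions. Forgetting the order of a tuple is an equivalence from this category to $\K(U)$.

Thus $L$ determines a functor $L^\otimes\colon\K(X)\to\C$, $\bD\mapsto\bigotimes_{D\in\bD}L(D)$. A map $L\to A|_{\J(X)}$ exhibits a prefactorization algebra $A$ as $F_X(L)$ if and only if the induced natural map
\begin{equation}\label{eq:free}
\colim_{\K(U)}L^\otimes\longrightarrow A(U)
\end{equation}
is an equivalence for every open $U$.
\end{constr}

\begin{ex}
Let $X=\R$ with the trivial stratification. A local system is then an object $V\in\C$, and $\Conf(\R)$ has one contractible component for each $k\geq0$. Formula \eqref{eq:free} gives the tensor algebra $F_\R(V)(\R)\simeq\coprod_kV^{\otimes k}$.
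\end{ex}

\begin{prop}\label{prop:free}
Let $L\in\Loc(X)$.
\begin{enumerate}
\item $F_X(L)$ is a constructible factorization algebra. Hence $F_X$ restricts to a left adjoint of $G_X$.
\item For every open $V$, the canonical map $F_V(L|_V)\to F_X(L)|_V$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $A=F_X(L)$. Let $U$ be the union of pairwise disjoint opens $U_1,\dots,U_k$, $k\geq0$. Since $\otimes$ preserves colimits in each variable, \eqref{eq:free} identifies the product $\bigotimes_iA(U_i)\to A(U)$ with the map on colimits of $L^\otimes$ induced by
\[
\K(U_1)\times\dots\times\K(U_k)\longrightarrow\K(U),\qquad(\bD_1,\dots,\bD_k)\longmapsto\bD_1\cup\dots\cup\bD_k.
\]
This is an isomorphism of posets, because disks are nonempty and connected. So $A$ is multiplicative.

Since $L$ inverts all arrows, so does $L^\otimes$, which therefore factors through the space $B=|\K(X)|$. Consider the functor
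\[
H\colon(\Gpd)_{/B}\longrightarrow\C,\qquad(T\to B)\longmapsto\colim_TL^\otimes.
\]
It preserves colimits: $(\Gpd)_{/B}$ is the $\infty$-category of presheaves on $B$, and $H$ is the colimit-preserving extension of $L^\otimes\colon B\to\C$. Each localization $\K(U)\to|\K(U)|$ is cofinal, so \eqref{eq:free} gives
\[
A(U)\simeq H\big(|\K(U)|\to B\big),
\]
naturally in $U$. Colimits and equivalences in $(\Gpd)_{/B}$ are detected in $\Gpd$. It now follows from Lemma \ref{lem:cosheaf} that $A$ is a constructible Weiss cosheaf.

(2) The map is adjoint to the restriction to $\J(V)$ of the unit $L\to A|_{\J(X)}$. For $U\subseteq V$, the map \eqref{eq:free} is the same whether it is formed in $V$ or in $X$. So the restricted unit exhibits $A|_V$ as $F_V(L|_V)$.
\end{proof}

\subsection{Equivalences are detected on disks}\label{sec:conservative}

\begin{prop}\label{prop:conservative}
A map $f\colon A\to A'$ of factorization algebras on $X$ which is an equivalence on every disk is an equivalence. In particular, $G_X$ is conservative.
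\end{prop}

\begin{proof}
Call an open $V$ \emph{settled} if $f$ is an equivalence on every open subset of $V$. We first show:
\begin{itemize}
\item[$(*)$] Let $\mathfrak B$ be a basis of $V$ in which the intersection of two members is a member or empty. If $f$ is an equivalence on the members of $\mathfrak B$, then $V$ is settled.
\end{itemize}
Given an open $U\subseteq V$, let $Q$ be the poset of those finite disjoint unions of members of $\mathfrak B$ that lie in $U$, including $\emptyset$. It is closed under intersections. As $X$ is Hausdorff, every finite subset of $U$ lies in an element of $Q$. By multiplicativity $f$ is an equivalence on each element of $Q$, and hence on $U$ by Lemma \ref{lem:meets}. This proves $(*)$.

Let $Y$ be the union of all settled opens. These opens form a basis of $Y$ closed under intersections, so $Y$ is settled by $(*)$. Suppose that $Y\neq X$, and take a disk $D_0\not\subseteq Y$. Since $d$ is bounded on $D_0$, we can choose $x\in D_0\setminus Y$ with $d(x)$ maximal. Choose a disk $D\subseteq D_0$ with $x\in c(D)$, and fix a chart of $D$. On the open set $D\setminus c(D)$ we have $d>d(x)$, so this set lies in $Y$.

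The boxes of the chart, together with all open subsets of $D\setminus c(D)$, form a basis of $D$. Two boxes of the chart are disjoint or meet in a box, and every other intersection of two members lies in $D\setminus c(D)$. The map $f$ is an equivalence on the boxes because they are disks, and on the other members because they lie in $Y$. By $(*)$ the disk $D$ is settled, which contradicts $x\notin Y$.
\end{proof}

\begin{rem}
Claim $(*)$ is the familiar fact that a factorization algebra is determined by its values on a factorizing basis \cite{CG}. If $X$ has enough good disks, $(*)$ and multiplicativity already prove the proposition. The last two paragraphs of the proof serve only to remove that hypothesis. The basis used there resembles the one used for cones in \cite[\S6.3]{KSW}.
\end{rem}

\section{Main theorems}

\subsection{Gluing}

By Example \ref{ex:covers}, the following statement contains Theorem \ref{thmx:gluing}.

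\begin{thm}\label{thm:gluing}
Let $X$ be a conical manifold and $(U_p)_{p\in P}$ a covering diagram of $X$. Then restriction is an equivalence of $\infty$-categories
\[
R\colon\FactC(X)\xrightarrow{\ \simeq\ }\lim_{p\in P^\op}\FactC(U_p).
\]
\end{thm}

\begin{proof}
We check the four hypotheses of the Barr--Beck comparison (Recollection \ref{rec:bb}) for the commutative square
\[
\begin{tikzcd}[column sep=large]
\FactC(X)\ar[r,"R"]\ar[d,"G_X"']&\lim_p\FactC(U_p)\ar[d,"{G'=\lim_pG_{U_p}}"]\\
\Loc(X)\ar[r,"r"]&\lim_p\Loc(U_p).
\end{tikzcd}
\]
\begin{enumerate}[label=(\alph*)]
\item The opens $U_p^\str$ form a covering diagram of $X^\str$, so $\colim_pU_p^\str\simeq X^\str$ by Recollection \ref{rec:svk}. By \eqref{eq:loc}, $r$ is an equivalence.
\item Apply Proposition \ref{prop:free} to each open of $X$. It says that every $G_U$ has a left adjoint, and that for $V\subseteq U$ the restriction square from $G_U$ to $G_V$ is left adjointable. By Recollection \ref{rec:adj}, the square above is left adjointable.
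\item Every $G_U$ is conservative by Proposition \ref{prop:conservative}. So is $G'$, because equivalences in a limit of $\infty$-categories are detected componentwise.
\item Geometric realizations exist and are computed objectwise in $\Loc(U)$, and also in $\FactC(U)$ by Lemma \ref{lem:realizations}. So they are preserved by the functors $G_U$ and by all restriction functors. It follows that they exist in the two limits, are computed there componentwise, and are preserved by $G'$.
\end{enumerate}
Hence $R$ is an equivalence.
\end{proof}

\subsection{The symmetric monoidal structure}

We use the construction of \cite[\S6.2]{KSW}. An open of $X^{\amalg J}$ is a family $(V_j)_{j\in J}$ of opens of $X$. A map $\alpha\colon I_+\to J_+$ of finite pointed sets gives a map of operads
\[
\alpha^*\colon\Open(X^{\amalg J})^\otimes\longrightarrow\Open(X^{\amalg I})^\otimes,\qquad(V_j)_{j\in J}\longmapsto(V_{\alpha(i)})_{i\in I},
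\]
where $V_+=\emptyset$. Precomposition makes $I_+\mapsto\Alg(X^{\amalg I})$ a functor $\mathrm{Fin}_*\to\Cat$, contravariantly natural for open embeddings in the variable $X$.

\begin{cor}\label{cor:monoidal}
The subcategories $\FactC(X^{\amalg I})$ form a subfunctor, and it is a symmetric monoidal structure on $\FactC(X)$. The equivalence of Theorem \ref{thm:gluing} is an equivalence of symmetric monoidal $\infty$-categories.
\end{cor}

\begin{proof}
Let $A\in\FactC(X^{\amalg I})$. The map $\alpha^*$ takes preimages along a partially defined map $X^{\amalg I}\to X^{\amalg J}$. It preserves finite disjoint unions, so $A\alpha^*$ is multiplicative. It also preserves intersections. If $\mathfrak W$ is a Weiss sieve on $V$, then the image of any finite subset of $\alpha^*V$ lies in some $W\in\mathfrak W$, so the subset lies in $\alpha^*W$. By Lemma \ref{lem:meets}, $A\alpha^*$ is a Weiss cosheaf. A disk $D$ of $X^{\amalg J}$ lies in one copy of $X$, say the $j$th, and
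\[
A(\alpha^*D)\simeq\bigotimes_{\alpha(i)=j}A(D\times\{i\})
\]
naturally in $D$. So $A\alpha^*$ is constructible, and we have a subfunctor.

The copies of $X$ form a covering diagram of $X^{\amalg I}$ indexed by the discrete category $I$. Theorem \ref{thm:gluing} thus gives the Segal condition $\FactC(X^{\amalg I})\simeq\prod_I\FactC(X)$, also for $I=\emptyset$. The last assertion holds because the forgetful functor from symmetric monoidal $\infty$-categories to $\infty$-categories is conservative and preserves limits.
\end{proof}

By multiplicativity, the tensor product is given by $(A\otimes A')(U)\simeq A(U)\otimes A'(U)$.

\subsection{Extending from disks}

Let $\Disks(X)^\otimes\subseteq\Open(X)^\otimes$ be the full suboperad on the finite disjoint unions of disks, and $\Alg^{\mathrm{m,cstr}}(\Disks(X))$ the $\infty$-category of its multiplicative constructible algebras. For smooth conical manifolds with enough good disks, the following is proved in \cite[\S5.3]{KSW}.

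\begin{cor}\label{cor:disks}
For every conical manifold $X$, restriction is an equivalence
\[
\FactC(X)\xrightarrow{\ \simeq\ }\Alg^{\mathrm{m,cstr}}(\Disks(X)).
\]
\end{cor}

\begin{proof}
The proof of Lemma \ref{lem:constructible} involves only disks, so restriction to $\J(X)$ gives a functor $G'$ from the right-hand side to $\Loc(X)$. It is conservative by multiplicativity. As in Lemma \ref{lem:realizations}, its source has geometric realizations and $G'$ preserves them. Free $\Disks(X)^\otimes$-algebras are characterized by the same maps \eqref{eq:free}, now for $U\in\Disks(X)$. So $G'$ has a left adjoint, given by restricting $F_X(L)$ and its unit. Apply Recollection \ref{rec:bb} with $r=\id$.
\end{proof}

\appendix

\section{Category theory}\label{app}

We state the results quoted from \cite{HA}, in the special cases that we use. None of them concerns stratified spaces or factorization algebras.

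\begin{rec}[Seifert--Van Kampen, {\cite[Theorem A.3.1]{HA}}]\label{rec:svk}
If $(U_p)_{p\in P}$ is a covering diagram of a topological space $Y$, then the map of homotopy types $\colim_pU_p\to Y$ is an equivalence in $\Gpd$.
\end{rec}

Let $\mathcal O^\otimes$ be a small $\infty$-operad, and $\mathcal O^\otimes_\act$ its $\infty$-category of tuples of colors and active maps. An $\mathcal O^\otimes$-algebra $L$ in $\C$ defines a functor $L^\otimes\colon\mathcal O^\otimes_\act\to\C$ by $(o_1,\dots,o_k)\mapsto\bigotimes_iL(o_i)$.

\begin{rec}[{\cite[Proposition 3.2.3.1]{HA}}]\label{rec:sifted}
Sifted colimits of $\mathcal O^\otimes$-algebras in $\C$ exist and are computed color by color.
\end{rec}

\begin{rec}[Free algebras, {\cite[\S3.1.1, Definition 3.1.3.1 and Corollary 3.1.3.5]{HA}}]\label{rec:free}
Let $\iota\colon\mathcal O^\otimes\to\mathcal P^\otimes$ be a map of small $\infty$-operads. The restriction functor $\iota^*$ on algebras in $\C$ has a left adjoint $\iota_!$. A map $L\to\iota^*A$ is adjoint to an equivalence $\iota_!L\to A$ if and only if the induced map
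\[
\colim\Big(\mathcal O^\otimes_\act\times_{\mathcal P^\otimes_\act}(\mathcal P^\otimes_\act)_{/p}\xrightarrow{\ L^\otimes\ }\C\Big)\longrightarrow A(p)
\]
is an equivalence for every color $p$ of $\mathcal P^\otimes$.
\end{rec}

These maps are components of the natural transformation on $\mathcal P^\otimes_\act$ from the left Kan extension of $L^\otimes$ to $A^\otimes$, whose component at a tuple is the tensor product of the components at its entries. They are therefore compatible with all operations of $\mathcal P^\otimes$.

Finally, consider a commutative square of $\infty$-categories
\begin{equation}\label{eq:square}
\begin{tikzcd}
\mathcal A\ar[r,"R"]\ar[d,"G"']&\mathcal A'\ar[d,"G'"]\\
\mathcal L\ar[r,"r"]&\mathcal L'.
\end{tikzcd}
\end{equation}
We view it as a morphism from $G$ to $G'$ in $\Fun(\Delta^1,\Cat)$. It is \emph{left adjointable} if $G$ and $G'$ have left adjoints $F$ and $F'$, and the map $F'r\to RF$ adjoint to $r\to rGF\simeq G'RF$ is an equivalence.

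\begin{rec}[Limits of adjunctions, {\cite[Corollary 4.7.4.18]{HA}}]\label{rec:adj}
The subcategory of $\Fun(\Delta^1,\Cat)$ formed by the right adjoint functors and the left adjointable squares has small limits, and its inclusion preserves them. In particular, for a cone from $G$ to a diagram $(G_p)$ in this subcategory, the induced square from $G$ to $\lim_pG_p$ is left adjointable.
\end{rec}

\begin{rec}[Barr--Beck comparison, {\cite[Corollary 4.7.3.16]{HA}}]\label{rec:bb}
In the square \eqref{eq:square}, suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r$ is an equivalence;
\item the square is left adjointable;
\item $G$ and $G'$ are conservative;
\item $\mathcal A$ and $\mathcal A'$ have geometric realizations, and $G$ and $G'$ preserve them.
\end{enumerate}
Then $R$ is an equivalence.
\end{rec}

\end{document}
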